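\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[HPD-invariance of Schur-finiteness]{A direct proof of the HPD-invariance of Schur-finiteness}
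\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada showed that homological projective duality preserves the Schur-finiteness of the motives of smooth linear sections. His argument combines Kuznetsov's main theorem on this duality with the theory of noncommutative motives. We give a proof which needs neither. It starts from the definition of the duality and compares both linear sections with a single divisor, using Gysin triangles and Riemann--Roch. The same proof applies to Kimura-finiteness.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

An object $a$ of a $\bbQ$-linear, idempotent complete, symmetric monoidal category is {\em Schur-finite} if, for some $n\geq 1$, the idempotent of $\bbQ[\mathfrak{S}_n]$ attached to some irreducible representation acts as zero on $a^{\otimes n}$. This property passes to finite direct sums, to direct summands and to tensor products; see \cite[\S1]{Deligne} and \cite{Mazza}. Fix a perfect field $k$, and write $M(Z)$ for the motive of a smooth $k$-scheme $Z$ in Voevodsky's category $\mathrm{DM}_{\mathrm{gm}}(k)_\bbQ$. All these motives are expected to be Schur-finite.

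Let $X$ be a smooth projective geometrically connected\footnote{Connectedness serves only to ensure Tor-independence in the proof of Proposition \ref{prop:dual}. For a generic $L$, as in \cite{Tabuada}, Tor-independence is automatic, and $X$ may be any smooth projective $k$-scheme.} $k$-scheme and $\cO_X(1)$ a globally generated line bundle. Put $V:=H^0(X,\cO_X(1))^\ast$ and $P:=\bbP(V^\ast)$. Suppose given a {\em Lefschetz decomposition}, that is, a semi-orthogonal decomposition
\begin{equation}\label{eq:Lefschetz}
\perf(X)=\langle \bbA_0,\bbA_1(1),\ldots,\bbA_{i-1}(i-1)\rangle\,,\qquad \bbA_0\supseteq\bbA_1\supseteq\cdots\supseteq\bbA_{i-1}\,.
\end{equation}
Let $Y\to P$ be the dual of $X$ in the sense of Kuznetsov's homological projective duality (HPD), recalled in \S\ref{sub:HPD}. A linear subspace $L\subseteq V^\ast$ determines two linear sections, $X_L:=X\times_{\bbP(V)}\bbP(L^\perp)$ and $Y_L:=Y\times_P\bbP(L)$. We call $L$ {\em transverse} if they are smooth, of dimensions $\dim X-\dim L$ and $\dim Y-\dim L^\perp$ respectively. Empty sections are allowed.

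\begin{theorem}[HPD-invariance, {\cite[Thm.~1.1]{Tabuada}}]\label{thm:HPD}
Suppose that $L$ is transverse and that $\bbA_0$ has a full exceptional collection. Then the Schur-finiteness of $M(X_L)$ is equivalent to that of $M(Y_L)$.
\end{theorem}

Tabuada's proof is the only one we know of; see also his survey \cite{survey}. It has two substantial inputs. The first is the main theorem of HPD \cite[Thm.~6.3]{HPD}, which constructs a dual Lefschetz decomposition of $\perf(Y)$ and a common semi-orthogonal component of $\perf(X_L)$ and $\perf(Y_L)$. The second is the theory of noncommutative motives, which attaches a motive to a dg enhancement of this component and compares it with Chow motives through an orbit category. This suggests the following question.

\smallskip

{\it Question: Can Theorem \ref{thm:HPD} be read off from the definition of HPD?}

\smallskip

We show that it can, without either input. Write $\{n\}$ for the twist $(n)[2n]$. For smooth projective $k$-schemes $Z$ and $W$, write $Z\preceq W$ if $M(Z)$ is a direct summand of a finite direct sum of motives $M(W)\{n\}$, $n\in\bbZ$. This relation is transitive.

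\begin{theorem}\label{thm:summand}
If $L$ is transverse, then $X_L\preceq Y_L\amalg X$ and $Y_L\preceq X_L\amalg X$. If $\bbA_0$ has a full exceptional collection, then $X\preceq\Spec(k)$.
\end{theorem}

Theorem \ref{thm:HPD} follows at once. Indeed, $\wedge^2(\bbQ\{n\})=0$, so if $Z\preceq W$ and $M(W)$ is Schur-finite, then $M(Z)$ is Schur-finite too. As in \cite{Tabuada}, a singular $Y$ may be replaced by a noncommutative resolution; see \S\ref{sec:singular}.

The idea is to compare each of $X_L$ and $Y_L$ with the divisor
\[
\cH_L:=\{(x,[s])\mid s(x)=0\}\subset X\times\bbP(L)\,.
\]
It is tied to $X_L$ by the geometry of its complement, and to $Y_L$ by the definition of HPD. Both comparisons leave error terms which come from $X$. To prove the main theorem of HPD one has to match these two sets of terms. For finiteness questions one can simply discard them.

\subsection*{Kimura-finiteness}
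A motive is {\em Kimura-finite} if it is the direct sum of a motive killed by an exterior power and a motive killed by a symmetric power. For Chow motives, this property also passes to direct sums, direct summands and tensor products \cite{Kimura}. Theorem \ref{thm:summand} therefore gives the following.

\begin{corollary}
Let $L$ be transverse, and suppose that $M(X)$ is Schur-finite, resp.\ Kimura-finite; both hold if $\bbA_0$ has a full exceptional collection. Then $M(X_L)$ is Schur-finite, resp.\ Kimura-finite, if and only if $M(Y_L)$ is.
\end{corollary}

The finiteness results of \cite{Tabuada} for sections of Grassmannians, spinor varieties and determinantal varieties correspond to the case $\dim Y_L\leq 1$.

\begin{remark}[Related work]
The tools below are known, and our contribution is the observation that they suffice. We prove each of them in the form needed. Lemma \ref{lem:bc}, and the idea of applying it to the diagonal, are due to Kuznetsov \cite[\S\S5--7]{BC}. Lemma \ref{lem:diagonal} is Orlov's Riemann--Roch argument \cite{Orlov}; a similar splitting appears in \cite[\S4]{Tabuada}. Proposition \ref{prop:Cayley} is the classical Cayley trick, proved for Chow motives by Jiang \cite[\S3.1]{Jiang} and applied to sections of Grassmannians by Laterveer \cite{Laterveer1,Laterveer2}. Proposition \ref{prop:dual}(iii) is a variant of the fact that a variety with a full exceptional collection has a Tate motive \cite{MT,GKMS}. Finally, the use of $\cH_L$ as a bridge comes from Thomas's account of HPD \cite{Thomas}, extended in \cite{JLX}. There the error terms are matched by a sequence of mutations, which is the step we avoid.
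\end{remark}

\section{Preliminaries}

All functors between categories of complexes are derived. A {\em thick} subcategory is a triangulated subcategory closed under direct summands.

\subsection{Motives}
We use the following standard facts; see \cite[\S\S2.1, 3.5, 4.2]{Voevodsky}, and \cite[\S18.3]{Andre} and \cite{Bondarko} for positive characteristic.
\begin{itemize}
\item[(M1)] For $Z$ and $W$ smooth projective, with $W$ of pure dimension $w$, we have $\Hom(M(Z),M(W)\{n\})=\CH^{w+n}(Z\times W)_\bbQ$, compatibly with composition of correspondences, and $\Hom(M(Z),M(W)\{n\}[1])=0$.
\item[(M2)] If $W$ is a smooth closed subscheme of codimension $c$ in a smooth scheme $Z$, then the cone of $M(Z\setminus W)\to M(Z)$ is $M(W)\{c\}$.
\item[(M3)] A Zariski locally trivial bundle of affine spaces over a smooth scheme $Z$ induces an isomorphism of motives, and $M(Z\times\bbP^m)\simeq\bigoplus_{j=0}^m M(Z)\{j\}$.
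\end{itemize}

\subsection{Base change}\label{sub:bc}
Let $B$ be a smooth quasi-projective $k$-scheme. In this subsection all $B$-schemes are projective over $B$. A {\em transform over $B$} is a functor
\[
\Phi=q_\ast(p^\ast(-)\otimes\cE)\colon\perf(W)\too\perf(Z)\,,
\]
where $W\xleftarrow{p}Q\xrightarrow{q}Z$ are $B$-morphisms, $W$ and $Z$ are smooth over $k$, and $\cE$ is a bounded coherent complex on $Q$. A subcategory of $\perf(W)$ is {\em $B$-linear} if it is stable under tensoring with $\perf(B)$.

Let $\phi\colon S\to B$ be Tor-independent of $W$, $Q$ and $Z$. We write $W_S:=S\times_BW$, and denote every base change of $\phi$ again by $\phi$. The complex $\phi^\ast\cE$ on $Q_S$ is bounded, since $B$ is smooth, and defines an $S$-linear functor $\Phi_S$ by the same formula. For $\cC\subseteq\perf(W)$, let $\cC_S\subseteq\perf(W_S)$ be the thick subcategory generated by the objects $\phi^\ast F\otimes G$, with $F\in\cC$ and $G\in\perf(S)$. We have $\perf(W)_S=\perf(W_S)$, because the powers of a very ample line bundle generate the perfect complexes as a thick subcategory \cite[Thm.~4]{generators}.

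\begin{lemma}\label{lem:bc}
For $1\leq a\leq m$, let $\Phi_a\colon\perf(W_a)\to\perf(Z)$ be a transform over $B$ which is fully faithful on a thick $B$-linear subcategory $\cC_a$. Suppose that the images form a semi-orthogonal decomposition $\cD=\langle\Phi_1(\cC_1),\ldots,\Phi_m(\cC_m)\rangle$ of a subcategory $\cD\subseteq\perf(Z)$. If $S\to B$ is Tor-independent of all the schemes involved, then $\Phi_{a,S}$ is fully faithful on $\cC_{a,S}$, and there is a semi-orthogonal decomposition
\[
\cD_S=\langle\Phi_{1,S}(\cC_{1,S}),\ldots,\Phi_{m,S}(\cC_{m,S})\rangle\,.
\]
\end{lemma}

\begin{proof}
Tor-independent base change and the projection formula give isomorphisms $\phi^\ast\Phi_a\simeq\Phi_{a,S}\phi^\ast$ and $\Phi_a\phi_\ast\simeq\phi_\ast\Phi_{a,S}$, which correspond to each other by adjunction. They also give $\phi_\ast(\phi^\ast F\otimes G)\simeq F\otimes\phi_\ast G$, so that $\phi_\ast(\cC_{a,S})\subseteq\cC_a$. For $F\in\cC_a$ and $N\in\cC_{b,S}$ we get
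\[
\Hom(\Phi_{a,S}\phi^\ast F,\Phi_{b,S}N)\simeq\Hom(\Phi_aF,\Phi_b\phi_\ast N)\,.
\]
If $a>b$, this group is zero. If $a=b$, it is $\Hom(F,\phi_\ast N)\simeq\Hom(\phi^\ast F,N)$, and the identification is the one induced by $\Phi_{a,S}$. By $S$-linearity, both statements persist when $\phi^\ast F$ is replaced by $\phi^\ast F\otimes G$, and hence by any object of $\cC_{a,S}$. This proves semi-orthogonality and full faithfulness.

In particular, the categories $\Phi_{a,S}(\cC_{a,S})$ are idempotent complete. The triangulated subcategory which they generate is then thick, because an idempotent of an object acts on its functorial semi-orthogonal filtration and splits it. This subcategory lies in $\cD_S$ and contains the generators of $\cD_S$, so it equals $\cD_S$.
\end{proof}

When $B=\Spec(k)$, a transform is a Fourier--Mukai functor with kernel $K=(p,q)_\ast\cE\in\perf(W\times Z)$. Its base change to a smooth projective $k$-scheme $T$ is
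\begin{equation}\label{eq:convolution}
\Phi_T\colon\perf(T\times W)\too\perf(T\times Z)\,,\qquad N\mapsto p_{13\ast}(p_{12}^\ast N\otimes p_{23}^\ast K)\,.
\end{equation}

\subsection{Homological projective duality}\label{sub:HPD}
Let $\iota\colon\cH\hookrightarrow X\times P$ be the universal hyperplane section, so that $\cH_L=\cH\times_P\bbP(L)$. It is a projective bundle over $X$, hence smooth. It is flat over $P$, because its fibers are Cartier divisors. Following \cite[\S5 and Def.~6.1]{HPD}, a smooth projective variety $Y$ over $P$ is {\em HP-dual} to $X$ if there is a fully faithful transform $\Phi\colon\perf(Y)\to\perf(\cH)$ over $P$, with $Q=Y\times_P\cH$, which gives a semi-orthogonal decomposition
\begin{equation}\label{eq:HPD}
\perf(\cH)=\big\langle\Phi(\perf(Y)),\ \iota^\ast(\bbA_1(1)_P),\ \ldots,\ \iota^\ast(\bbA_{i-1}(i-1)_P)\big\rangle\,.
\end{equation}
Here the subcategories $\bbA_r(r)_P=\bbA_r(r)\boxtimes\perf(P)$ of $\perf(X\times P)$, $r\geq1$, are embedded fully faithfully by $\iota^\ast$. Note that $\iota^\ast$ is also a transform over $P$, with $Q=\cH$.

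\section{Proof of Theorems \ref{thm:HPD} and \ref{thm:summand}}\label{sec:proof}

We have seen that it suffices to prove Theorem \ref{thm:summand}. Its first assertion is trivial for $L=0$, so let $L$ be transverse of dimension $l\geq1$. The two propositions below give
\[
X_L\preceq\cH_L\preceq Y_L\amalg X\qquad\text{and}\qquad Y_L\preceq\cH_L\preceq X_L\amalg X\,,
\]
as well as the assertion about $X$. They therefore prove the theorem.

\begin{proposition}\label{prop:Cayley}
The scheme $\cH_L$ is a smooth divisor in $X\times\bbP(L)$, and
\[
M(\cH_L)\simeq M(X_L)\{l-1\}\oplus\bigoplus_{j=0}^{l-2}M(X)\{j\}\,.
\]
\end{proposition}

\begin{proof}
Given a basis $s_1,\ldots,s_l$ of $L$, the equation of $\cH_L$ is $\sum t_js_j(x)=0$. If it vanishes at $(x,t)$ together with its differential, then $x\in X_L$ and $\sum t_j\,ds_j(x)=0$. This is impossible, since $X_L$ is smooth of codimension $l$.

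The complement $U$ of $\cH_L$ is a Zariski locally trivial bundle of affine spaces over $X\setminus X_L$, its fibers being complements of hyperplanes in $\bbP(L)$. By (M2) and (M3), the octahedral axiom for $M(U)\to M(X\times\bbP(L))\to M(X)$ yields a distinguished triangle
\[
M(\cH_L)\{1\}\too M(X_L)\{l\}\too\bigoplus_{j=1}^{l-1}M(X)\{j\}[1]\stackrel{+1}{\too}\,.
\]
The second arrow is zero by (M1), so the triangle splits.
\end{proof}

\begin{proposition}\label{prop:dual}
The following relations hold:
\begin{itemize}
\item[(i)] $\cH_L\preceq Y_L\amalg X$;
\item[(ii)] $Y_L\preceq\cH_L$;
\item[(iii)] $X\preceq\Spec(k)$, provided that $\bbA_0$ has a full exceptional collection.
\end{itemize}
\end{proposition}

\begin{proof}
Each item is an application of Lemma \ref{lem:diagonal} below.

The inclusion $\bbP(L)\to P$ is Tor-independent of $Y$, since $Y$ is smooth and $Y_L$ has the expected dimension. It is also Tor-independent of $Y\times_P\cH$, which is flat over $Y$, and of $\cH$ and $X\times P$, which are flat over $P$. Base change of $\Phi$ and $\iota^\ast$ thus gives Fourier--Mukai functors between smooth projective $k$-schemes
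\[
\Phi_L\colon\perf(Y_L)\to\perf(\cH_L)\,,\qquad\iota_L^\ast\colon\perf(X\times\bbP(L))\to\perf(\cH_L)\,.
\]
For a smooth projective $T$, apply Lemma \ref{lem:bc} to \eqref{eq:HPD} with $S=T\times\bbP(L)$. It shows that $(\Phi_L)_T$ is fully faithful, and that every object of $\perf(T\times\cH_L)$ is an iterated extension of objects in the images of $(\Phi_L)_T$ and $(\iota_L^\ast)_T$.

(i) Take $T=\cH_L$. Lemma \ref{lem:diagonal} gives $\cH_L\preceq Y_L\amalg(X\times\bbP(L))$, and $X\times\bbP(L)\preceq X$ by (M3).

(ii) Take $T=Y_L$. Let $K$ be the kernel of $\Phi_L$, and let $\Psi\colon\perf(\cH_L)\to\perf(Y_L)$ have kernel $K^\vee\otimes\omega_{Y_L}[\dim Y_L]$. By Grothendieck duality, $\Psi_T$ is right adjoint to the fully faithful functor $(\Phi_L)_T$. Hence $\cO_\Delta\simeq\Psi_T((\Phi_L)_T\cO_\Delta)$, and Lemma \ref{lem:diagonal} applies to $\Psi$.

(iii) Let $E_1,\ldots,E_e$ be a full exceptional collection of $\bbA_0$. Apply Lemma \ref{lem:bc}, with $B=\Spec(k)$ and $S=X$, first to \eqref{eq:Lefschetz} and then to $\bbA_0(r)=\langle E_1(r),\ldots,E_e(r)\rangle$. We find that $\cO_\Delta\in\perf(X\times X)$ is an iterated extension of objects of the categories $\bbA_r(r)_X\subseteq\bbA_0(r)_X$, and hence of objects $G\boxtimes E_j(r)$ with $G\in\perf(X)$. So Lemma \ref{lem:diagonal} applies to the functors $\perf(\Spec(k))\to\perf(X)$ with kernels $E_j(r)$.
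\end{proof}

\begin{lemma}\label{lem:diagonal}
Let $\Phi_a\colon\perf(W_a)\to\perf(Z)$ be finitely many Fourier--Mukai functors between equidimensional smooth projective $k$-schemes. Suppose that the structure sheaf $\cO_\Delta$ of the diagonal of $Z\times Z$ is an iterated extension of objects in the images of the functors $\Phi_{a,Z}$. Then $Z\preceq\coprod_aW_a$.
\end{lemma}

\begin{proof}
We have $[\cO_\Delta]=\sum_a\Phi_{a,Z}(N_a)$ in $K_0(Z\times Z)$, for some $N_a\in K_0(Z\times W_a)$. Let $K_a$ be the kernel of $\Phi_a$, and put
\[
\alpha_a:=\ch(N_a)\cdot\mathrm{td}(W_a)\in\CH^\ast(Z\times W_a)_\bbQ\,,\qquad\beta_a:=\ch(K_a)\in\CH^\ast(W_a\times Z)_\bbQ\,.
\]
The Grothendieck--Riemann--Roch theorem \cite[Thm.~15.2]{Fulton}, applied to the projection $p_{13}$ in \eqref{eq:convolution}, gives $\ch(\cO_\Delta)=\sum_a\beta_a\circ\alpha_a$. Let $d:=\dim Z$ and $w_a:=\dim W_a$, and let superscripts denote codimension. The component of this equality in codimension $d$ is
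\[
[\Delta]=\sum_{a,n}\beta_a^{d-n}\circ\alpha_a^{w_a+n}\,.
\]
By (M1), this factors the identity of $M(Z)$ through a finite sum $\bigoplus_{a,n}M(W_a)\{n\}$.
\end{proof}

\section{The case of a singular HP-dual}\label{sec:singular}

Let $Y$ now be a possibly singular projective variety, and let the HP-dual of $X$ be a noncommutative resolution $\perf(Y;\cF)$. Thus $\cF$ is a coherent sheaf of algebras which is Morita trivial on the smooth locus, and \eqref{eq:HPD} holds with $\perf(Y;\cF)$ in place of $\perf(Y)$ and with $\Phi=q_\ast(p^\ast(-)\otimes_{p^\ast\cF}\cE)$. Theorems \ref{thm:HPD} and \ref{thm:summand} remain true, for the following reason.

If $L$ is transverse, the tangent space of $Y$ at a point of $Y_L$ has dimension at most $\dim Y_L+\dim L^\perp=\dim Y$. Hence, near $Y_L$, the scheme $Y$ is smooth and $\cF$ is locally free, and Tor-independence holds as before. The proof of Lemma \ref{lem:bc} applies word for word to $\cF$-modules, the twists of $\cF_S$ by a very ample line bundle being generators of $\perf(Y_S;\cF_S)$. Since $\cF$ is Morita trivial on $Y_L$, the source of $(\Phi_L)_T$ is again $\perf(T\times Y_L)$, and $\Phi_L$ is an ordinary Fourier--Mukai functor. The rest of \S\ref{sec:proof} is unchanged.

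This argument only needs $\cF$ to be locally free near $Y_L$ and Morita trivial on $Y_L$, and \eqref{eq:HPD} to hold over an open subset $B\subseteq P$ containing $\bbP(L)$. That is the form required for the Lagrangian Grassmannian in \cite{Tabuada}.

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, {\em Une introduction aux motifs}. Panoramas et Synth\`eses {\bf 17}, Soc. Math. France, 2004.

\bibitem{Bondarko} M.~Bondarko, {\em $\bbZ[1/p]$-motivic resolution of singularities}. Compos. Math. {\bf 147} (2011); arXiv:1002.2651.

\bibitem{Deligne} P.~Deligne, {\em Cat\'egories tensorielles}. Mosc. Math. J. {\bf 2} (2002), 227--248.

\bibitem{Fulton} W.~Fulton, {\em Intersection theory}. Second edition, Springer, 1998.

\bibitem{GKMS} S.~Galkin, L.~Katzarkov, A.~Mellit and E.~Shinder, {\em Minifolds and phantoms}. Preprint, 2013.

\bibitem{Jiang} Q.~Jiang, {\em On the Chow theory of projectivizations}. arXiv:1910.06730.

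\bibitem{JLX} Q.~Jiang, N.~C.~Leung and Y.~Xie, {\em Categorical Pl\"ucker formula and homological projective duality}. arXiv:1704.01050.

\bibitem{Kimura} S.-I.~Kimura, {\em Chow groups are finite dimensional, in some sense}. Math. Ann. {\bf 331} (2005), 173--201.

\bibitem{HPD} A.~Kuznetsov, {\em Homological projective duality}. Publ. Math. IH\'ES {\bf 105} (2007), 157--220.

\bibitem{BC} A.~Kuznetsov, {\em Base change for semiorthogonal decompositions}. Compos. Math. {\bf 147} (2011), 852--876.

\bibitem{Laterveer1} R.~Laterveer, {\em On the Chow groups of hypersurfaces in symplectic Grassmannians}. arXiv:2012.06579.

\bibitem{Laterveer2} R.~Laterveer, {\em Motives and the Pfaffian--Grassmannian equivalence}. J. Lond. Math. Soc. {\bf 104} (2021).

\bibitem{MT} M.~Marcolli and G.~Tabuada, {\em From exceptional collections to motivic decompositions via noncommutative motives}. arXiv:1202.6297.

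\bibitem{Mazza} C.~Mazza, {\em Schur functors and motives}. $K$-Theory {\bf 33} (2004), 89--106.

\bibitem{Orlov} D.~Orlov, {\em Derived categories of coherent sheaves and motives}. Russian Math. Surveys {\bf 60} (2005); arXiv:math/0512620.

\bibitem{generators} D.~Orlov, {\em Remarks on generators and dimensions of triangulated categories}. Mosc. Math. J. {\bf 9} (2009).

\bibitem{Tabuada} G.~Tabuada, {\em A note on the Schur-finiteness of linear sections}. Math. Res. Lett. {\bf 25} (2018), no.~1; arXiv:1610.06553.

\bibitem{survey} G.~Tabuada, {\em Noncommutative counterparts of celebrated conjectures}. arXiv:1812.08774.

\bibitem{Thomas} R.~P.~Thomas, {\em Notes on homological projective duality}. arXiv:1512.08985.

\bibitem{Voevodsky} V.~Voevodsky, {\em Triangulated categories of motives over a field}. In: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. {\bf 143}, Princeton, 2000, 188--238.

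\end{thebibliography}

\end{document}
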